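\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\d{\,\mathrm{d}}
\def\Var{\mathrm{Var}}
\def\Spec{\mathrm{Spec}}
\def\dto{\stackrel{D}{\longrightarrow}}

\begin{document}

\title[Circular Triads in Inhomogeneous Random Tournaments]{A Short Proof of the
Limit Theorem for Circular Triads in Inhomogeneous Random Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Bhattacharya showed that the number of circular triads in a
$W$-random tournament on $n$ vertices fluctuates on one of the scales $n^{5/2}$,
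$n^2$, $n^{3/2}$. They found the limit law on each scale and decided when it is
degenerate. Their proof combines the theory of generalized $U$-statistics with a
characterization of the Condorcet tournamenton. We give a short proof of the
whole theorem that needs neither. The limit laws follow from the classical
central limit theorem, the spectral theorem, and Taylor's formula. The
degeneracy criterion follows by counting the triads at a vertex according to
their outgoing edge. Separately, we derive the Condorcet characterization from
a commutator identity.
\end{abstract}

\maketitle

\section{Introduction}

A round of paired comparisons among the items $[n]=\{1,\ldots,n\}$ produces a
tournament $T_n$. We write $a_{uv}=1$ if $u$ beats $v$, and $a_{uv}=0$
otherwise. The outcomes agree with a ranking exactly when there is no
\emph{circular triad}, that is, no directed $3$-cycle. This led Kendall and
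Babington Smith \cite{KS} to measure inconsistency by the number
$N_\triangle(T_n)$ of such triads. Moran \cite{Moran} proved that
$N_\triangle(T_n)$ is asymptotically normal when every comparison is a fair
coin toss (see \cite{BF} for an extension to real-valued scores). The following
model allows the items to differ.

\begin{defn}
A \emph{tournamenton} is a measurable $W:[0,1]^2\to[0,1]$ with
$W(x,y)+W(y,x)=1$. Let $\eta_u$, for $u\in[n]$, and $\vartheta_{uv}$, for
$u<v$, be independent and uniform on $[0,1]$. The \emph{$W$-random tournament}
$T_n\sim T(n,W)$ is given by
\[
a_{uv}=\mathbf 1\{\vartheta_{uv}\le W(\eta_u,\eta_v)\},\qquad
a_{vu}=1-a_{uv}\qquad(u<v).
\]
\end{defn}

An example is the \emph{Condorcet tournamenton} $W_p$, which equals $p$ for
$x<y$ and $1-p$ for $x>y$. Moran's model is $W_{1/2}\equiv\frac12$.

Chatterjee and Bhattacharya \cite[Theorem 2.6]{CB} determined the limit law of
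$N_\triangle(T_n)$ for every $W$, in parallel with results for graphons
\cite{HPS,BCJ}. Their proof has two substantial ingredients. The convergence
statements come from the limit theorems of Janson and Nowicki \cite{JN}, after
the triad indicator has been projected onto spaces indexed by the subgraphs of a
triangle. The criterion for degeneracy on the scale $n^2$ comes from a forcing
theorem for $W_p$ \cite[Theorem 2.9]{CB}. That theorem is proved by
vector-valued Lebesgue differentiation, an induction over the moments of the
degree function, and polynomial approximation. In this paper we remove both
ingredients, and use no result of \cite{CB} or \cite{JN}.

\begin{itemize}
\item \emph{Degeneracy.} This is the main simplification. We keep the Gaussian
and chi-squared parts of the limit together. Their total variance vanishes
exactly when almost every edge lies in the same density of triads. One
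conditional expectation then shows that all out-degrees are $\frac12$, and
$W\equiv\frac12$ follows at once. The idea is the double count behind the
regularity of finite \emph{homogeneous} tournaments, in which every edge lies
in the same positive number of $3$-cycles (see Kotzig \cite{Kotzig} and Reid
and Brown \cite{RB}).

\item \emph{Limit laws.} One variance estimate serves for both of the scales
$n^{5/2}$ and $n^2$. On the scale $n^{3/2}$ we replace the coin tosses by
Gaussians, which turns the sum of squared scores into an exact chi-squared
variable. The techniques here are classical: Hoeffding's projection
\cite{Hoeffding}, spectral truncation of a degenerate kernel
\cite[Section 5.5.2]{Serfling}, and Lindeberg's replacement method
\cite{Lindeberg,Rotar}. We carry out each of them in full.

\item \emph{The Condorcet characterization.} The limit theorem no longer
depends on the forcing theorem. Since the latter has its own interest, we also
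give it a short proof, in Section~\ref{sec:Wpf}.
\end{itemize}

Li and Liu \cite[Theorem 1.4]{LL} recently used entropy to show that constant
positive edge-rooted densities force a tournamenton to be uniform. Their
hypothesis differs from the condition that arises here (see
Remark~\ref{rem:LL}). The bootstrap and the confidence intervals of \cite{CB}
are outside the scope of this paper.

\section{Fluctuations of Directed 3-Cycles}

We fix notation in Section~\ref{sec:prelim} and state the limit theorem in
Section~\ref{sec:main}. The Condorcet characterization is stated in
Section~\ref{sec:deg}.

\subsection{Preliminaries}\label{sec:prelim}

Integrals are over $[0,1]$, or a power of it, unless indicated otherwise.
Function spaces are real, and identities between functions hold almost
everywhere. A square-integrable kernel and its integral operator on $L^2[0,1]$
are denoted by the same letter. The density of directed $2$-paths from $y$ to
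$x$ is
\[
\rho(x,y):=\int W(y,z)W(z,x)\d z .
\]

\begin{defn}
The densities of circular triads at a point, at a pair, and overall are
\[
t_W^\triangle(x):=\int W(x,y)\rho(x,y)\d y,\qquad
\triangle_W(x,y):=\frac{W(x,y)\rho(x,y)+W(y,x)\rho(y,x)}{2},
\]
and $\gamma:=\int t_W^\triangle(x)\d x$. We call $W$
\emph{$\triangle$-regular} if $t_W^\triangle=\gamma$ almost everywhere.
\end{defn}

The kernel $\triangle_W$ is bounded and symmetric, and
$\int\triangle_W(x,y)\d y=t_W^\triangle(x)$. Thus, if $W$ is
$\triangle$-regular, the constant function is an eigenfunction of $\triangle_W$
with eigenvalue $\gamma$. We then let $\Spec^-(\triangle_W)$ be the multiset of
non-zero eigenvalues of $\triangle_W$, with one copy of $\gamma$ removed.

Finally, put $J:=W-\frac12$ and $d(x):=\int J(x,y)\d y$. The kernel $J$ is
antisymmetric, so $\int J(x,y)\d x=-d(y)$. Expanding the product in $\rho$ gives
\begin{equation}\label{eq:rho}
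\rho(x,y)=\frac14+\frac{d(y)-d(x)}2-\int J(x,z)J(y,z)\d z .
\end{equation}

\subsection{Asymptotic Distribution of $N_\triangle(T_n)$}\label{sec:main}

The consistency coefficient of $W$ is $\zeta(W)=1-8\gamma$, so the hypothesis
$\zeta(W)<1$ of \cite{CB} reads $\gamma>0$. If $\gamma=0$, then
$N_\triangle(T_n)=0$ almost surely.

\begin{thm}[Chatterjee and Bhattacharya {\cite[Theorem 2.6]{CB}}]\label{thm:N}
Let $W$ be a tournamenton with $\gamma>0$, and let $T_n\sim T(n,W)$.
\begin{enumerate}
\item[$(1)$] With $\sigma_W^2:=\int t_W^\triangle(x)^2\d x-\gamma^2$,
\[
\frac{N_\triangle(T_n)-2\binom n3\gamma}{n^{5/2}}\dto N(0,\sigma_W^2).
\]
The variance $\sigma_W^2$ vanishes exactly when $W$ is $\triangle$-regular.

\item[$(2)$] For $\triangle$-regular $W$,
\begin{equation}\label{eq:reg}
\frac{N_\triangle(T_n)-2\binom n3\gamma}{n^{2}}\dto
\tau_WZ+\sum_{\lambda\in\Spec^-(\triangle_W)}\lambda(Z_\lambda^2-1),
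\end{equation}
where $Z$ and the $Z_\lambda$ are independent standard Gaussians, the series
converges in $L^2$, and
\[
\tau_W^2:=\frac12\int W(x,y)W(y,x)\bigl(\rho(x,y)-\rho(y,x)\bigr)^2\d x\d y .
\]
This limit is degenerate exactly when $W=\frac12$ almost everywhere.

\item[$(3)$] For $W=\frac12$ almost everywhere,
\[
\frac{N_\triangle(T_n)-\frac14\binom n3}{n^{3/2}}\dto
N\bigl(0,\tfrac1{32}\bigr).
\]
\end{enumerate}
\end{thm}

The proof occupies Section~\ref{sec:Npf}.

\subsection{Degeneracies of the Limiting Distribution}\label{sec:deg}

The series in \eqref{eq:reg} is empty exactly when $\triangle_W$ is constant.
The next result describes this case. It plays no part in our proof of
Theorem~\ref{thm:N}.

\begin{thm}[Chatterjee and Bhattacharya {\cite[Theorem 2.9]{CB}}]\label{thm:W}
If $\triangle_W$ is constant almost everywhere, then there are
$p\in[\frac12,1]$ and a measure-preserving $\psi:[0,1]\to[0,1]$ such that
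$W(x,y)=W_p(\psi(x),\psi(y))$ almost everywhere.
\end{thm}

\section{Proof of Theorem \ref{thm:N}}\label{sec:Npf}

\subsection{Preparations}

For $S\subseteq[n]$, let $\F_S$ be generated by the $\eta_u$ and
$\vartheta_{uv}$ with $u,v\in S$. All these variables are independent, so
\begin{equation}\label{eq:ind}
\E[Y\mid\F_{S'}]=\E[Y\mid\F_{S\cap S'}]
\qquad\text{for bounded $\F_S$-measurable $Y$.}
\end{equation}
For a triple $S=\{u,v,w\}$, let $f_S=a_{uv}a_{vw}a_{wu}+a_{uw}a_{wv}a_{vu}$.
Then $N_\triangle(T_n)=\sum_Sf_S$ and $\E f_S=2\gamma$. For $A\subsetneq S$, put
$g_A:=\E[f_S\mid\F_A]-2\gamma$. This does not depend on $S$. Indeed,
$g_\emptyset=0$ and
\begin{equation}\label{eq:g}
g_u=2\bigl(t_W^\triangle(\eta_u)-\gamma\bigr),\qquad
g_{uv}=a_{uv}\,\rho(\eta_u,\eta_v)+a_{vu}\,\rho(\eta_v,\eta_u)-2\gamma .
\end{equation}

\begin{lem}\label{lem:proj}
Let $k=1$, or let $k=2$ and suppose that $W$ is $\triangle$-regular. Then
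\[
N_\triangle(T_n)-2\binom n3\gamma=\binom{n-k}{3-k}\sum_{|A|=k}g_A+R_n,
\qquad \E R_n^2=O(n^{5-k}).
\]
\end{lem}

\begin{proof}
We have $R_n=\sum_Sr_S$, where
$r_S:=f_S-2\gamma-\sum_{A\subset S,\,|A|=k}g_A$ is bounded by an absolute
constant. Distinct $k$-subsets $A,A'$ of a triple $S$ share $k-1$ vertices.
Hence $\E[g_{A'}\mid\F_A]=g_{A\cap A'}=0$, by \eqref{eq:ind} and the
hypothesis. It follows that $\E[r_S\mid\F_A]=0$ for every $k$-subset $A$ of
$S$. By \eqref{eq:ind} again, $\E[r_Sr_{S'}]=0$ whenever $|S\cap S'|\le k$.
Only $O(n^{5-k})$ pairs of triples have $|S\cap S'|>k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:N} (1)}

By Lemma~\ref{lem:proj} with $k=1$, the normalized count equals
\[
\frac{(n-1)(n-2)}{n^2}\cdot\frac1{\sqrt n}\sum_{u=1}^n
\bigl(t_W^\triangle(\eta_u)-\gamma\bigr)+o_P(1).
\]
The central limit theorem gives the convergence. The variance
$\sigma_W^2=\Var[t_W^\triangle(\eta_1)]$ is zero exactly when $t_W^\triangle$
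is constant almost everywhere. \qed

\subsection{Proof of Theorem \ref{thm:N} (2)}

Put $K:=\triangle_W-\gamma$. By \eqref{eq:g},
\begin{equation}\label{eq:split}
g_{uv}=2K(\eta_u,\eta_v)+\varepsilon_{uv},\qquad
\varepsilon_{uv}:=\bigl(a_{uv}-W(\eta_u,\eta_v)\bigr)
\bigl(\rho(\eta_u,\eta_v)-\rho(\eta_v,\eta_u)\bigr).
\end{equation}
Given $\eta=(\eta_1,\ldots,\eta_n)$, the variables $\varepsilon_{uv}$ with
$u<v$ are independent, centered, and bounded by $1$. Also,
$\E\varepsilon_{uv}^2=2\tau_W^2$.

The operator $K$ kills constants and agrees with $\triangle_W$ on their
orthogonal complement. By the spectral theorem,
$K(x,y)=\sum_j\lambda_j\phi_j(x)\phi_j(y)$ in $L^2$, where the $\lambda_j$ list
$\Spec^-(\triangle_W)$ and the $\phi_j$ are orthonormal with mean zero. In
particular, $\sum_j\lambda_j^2=\|K\|_2^2<\infty$.

\subsubsection{Proof of \eqref{eq:reg}}

By Lemma~\ref{lem:proj} with $k=2$, it suffices to find the limit of $X_n+Y_n$,
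where
\[
X_n:=\frac1n\sum_{u\ne v}K(\eta_u,\eta_v),\qquad
Y_n:=\frac1n\sum_{u<v}\varepsilon_{uv}.
\]
If $K$ is replaced by the first $m$ terms of its expansion, then $X_n$ becomes
\[
\sum_{j\le m}\lambda_j\Bigl[\Bigl(\frac1{\sqrt n}\sum_u\phi_j(\eta_u)\Bigr)^2
-\frac1n\sum_u\phi_j(\eta_u)^2\Bigr]\dto\sum_{j\le m}\lambda_j(Z_j^2-1),
\]
by the multivariate central limit theorem and the law of large numbers. The
discarded kernel is symmetric with zero row integrals, so its values at distinct
pairs $\{\eta_u,\eta_v\}$ are orthogonal. The truncation error in $X_n$
therefore has second moment at most $2\sum_{j>m}\lambda_j^2$, uniformly in $n$.
The same bound holds for the tail of the limiting series. Letting $m\to\infty$
gives $X_n\dto\sum_j\lambda_j(Z_j^2-1)$.

Next, let $s_n^2:=\Var[Y_n\mid\eta]=n^{-2}\sum_{u<v}
\E[\varepsilon_{uv}^2\mid\eta]$. Its mean tends to $\tau_W^2$. Its variance is
$O(1/n)$, since disjoint pairs contribute independent terms. For fixed
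$t\in\R$, Taylor's formula gives
\[
\E\bigl[e^{it\varepsilon_{uv}/n}\mid\eta\bigr]
=\exp\Bigl(-\frac{t^2}{2n^2}\E[\varepsilon_{uv}^2\mid\eta]\Bigr)+O(n^{-3}),
\]
uniformly in $\eta$. Multiplying these $\binom n2$ factors, each of modulus at
most $1$, we get $\E[e^{itY_n}\mid\eta]=e^{-t^2s_n^2/2}+O(1/n)$. As $X_n$ is a
function of $\eta$,
\[
\E e^{it(X_n+Y_n)}=\E\bigl[e^{itX_n}e^{-t^2s_n^2/2}\bigr]+o(1)
=e^{-t^2\tau_W^2/2}\,\E e^{itX_n}+o(1).
\]
This proves \eqref{eq:reg}, including the independence of the two components.

\subsubsection{Degeneracy of the Limit}

By \eqref{eq:split}, the limit in \eqref{eq:reg} has variance
\[
\tau_W^2+2\|K\|_2^2=\tfrac12\,\E g_{12}^2 .
\]
So it is degenerate exactly when $g_{12}=0$ almost surely. This holds if
$W=\frac12$, since then $\rho=\frac14=2\gamma$.

Conversely, suppose that $g_{12}=0$. Multiply by $a_{12}$ and condition on
$\eta_1$. Using $a_{12}^2=a_{12}$, $a_{12}a_{21}=0$, and
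$\triangle$-regularity, we obtain
\begin{equation}\label{eq:key}
0=\E[a_{12}g_{12}\mid\eta_1]
=t_W^\triangle(\eta_1)-2\gamma\bigl(\tfrac12+d(\eta_1)\bigr)
=-2\gamma\,d(\eta_1).
\end{equation}
Since $\gamma>0$, we have $d=0$. Now \eqref{eq:rho} shows that $\rho$ is
symmetric, so $g_{12}=0$ says that $\rho=2\gamma$. Thus the kernel
$\int J(x,z)J(y,z)\d z$ of $JJ^*$ is constant. Its integral over $y$ is
$-\int J(x,z)d(z)\d z=0$, so the constant is zero. Hence $JJ^*=0$, which means
that $J=0$ and $W=\frac12$ almost everywhere. \qed

\begin{remark}\label{rem:LL}
The condition $g_{12}=0$ says that $\rho(x,y)=2\gamma$ wherever $W(x,y)>0$. For
the directed $3$-cycle, the hypothesis of \cite[Theorem 1.4]{LL} is instead
that the product $W(x,y)\rho(x,y)$ is constant on the whole square.
\end{remark}

\subsection{Proof of Theorem \ref{thm:N} (3)}

Let $\xi$ be the antisymmetric matrix with $\xi_{uv}=2a_{uv}-1$ for $u\ne v$.
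Its entries above the diagonal are independent fair signs. Expanding $f_S$ gives
$4f_{\{u,v,w\}}=1-\xi_{uv}\xi_{uw}-\xi_{vu}\xi_{vw}-\xi_{wu}\xi_{wv}$. Hence
$N_\triangle(T_n)-\frac14\binom n3=-\frac14Q(\xi)$, where, for an antisymmetric
matrix $x$,
\[
Q(x):=\sum_u\sum_{v<w}x_{uv}x_{uw}
=\frac12\sum_u\Bigl(\sum_vx_{uv}\Bigr)^2-\frac12\sum_{u,v}x_{uv}^2 .
\]
(This is the score formula of \cite{KS}.) We must show that
$n^{-3/2}Q(\xi)\dto N(0,\frac12)$.

Let $G$ be antisymmetric with independent standard Gaussian entries above the
diagonal, and independent of $\xi$. Its row sums have covariance matrix
$nI-\mathbf 1\mathbf 1^\top$, which is $n$ times an orthogonal projection of
rank $n-1$. So the sum of their squares has the law of $n\chi^2_{n-1}$. Since
$\sum_{u,v}G_{uv}^2=n(n-1)+O_P(n)$,
\[
n^{-3/2}Q(G)=\frac{\chi^2_{n-1}-(n-1)}{2\sqrt n}+o_P(1)\dto
N\bigl(0,\tfrac12\bigr).
\]

Now replace $\xi_{uv}$ by $G_{uv}$, one pair $u<v$ at a time. At the step for
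$u<v$ we have $Q=\alpha+\beta x_{uv}$, where $\alpha$ and
$\beta=\sum_{w\ne u,v}(x_{uw}-x_{vw})$ depend only on the other pairs. Here
$\beta$ is a sum of fewer than $2n$ independent fair signs and standard
Gaussians. So $\E\beta^4\le12n^2$, and $\E|\beta|^3=O(n^{3/2})$. The first two
moments of $\xi_{uv}$ and $G_{uv}$ agree. By Taylor's formula, the step
therefore changes $\E\exp(itn^{-3/2}Q)$ by
$O(n^{-9/2}\E|\beta|^3)=O(n^{-3})$, for fixed $t$. The total change is
$O(1/n)$, so $n^{-3/2}Q(\xi)$ has the same limit as $n^{-3/2}Q(G)$. This
completes the proof of Theorem~\ref{thm:N}. \qed

\section{Proof of Theorem \ref{thm:W}}\label{sec:Wpf}

We start from the same kernel identity as \cite[Section 6]{CB}, and rewrite it
as $DV-VD=V^2$. This is the familiar relation between multiplication by $x$ and
the Volterra operator. For that pair, the conjugation formula used below is
known (see Pedersen's observation in \cite{Allan}).

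Write $J^2(x,y)=\int J(x,z)J(z,y)\d z$ for the kernel of the operator $J^2$, and
likewise for $V^2$ below. By \eqref{eq:rho},
\[
2\triangle_W(x,y)=\tfrac14+J^2(x,y)-\bigl(d(x)-d(y)\bigr)J(x,y).
\]
So the hypothesis says that $(d(x)-d(y))J(x,y)=J^2(x,y)+\kappa$ for a constant
$\kappa$. Integrating gives $2\|d\|_2^2=-\|d\|_2^2+\kappa$. We may therefore
write $\kappa=b^2$ with $b\ge0$. Put $V(x,y):=J(x,y)+b$. Then
\[
V^2(x,y)=J^2(x,y)+b\bigl(d(x)-d(y)\bigr)+b^2=\bigl(d(x)-d(y)\bigr)V(x,y).
\]
Thus $DV-VD=V^2$, where $D$ is multiplication by $d$.

\begin{lem}\label{lem:V}
We have $V(x,y)=0$ for almost every $(x,y)$ with $d(x)\le d(y)$.
\end{lem}

\begin{proof}
Since $J$ is antisymmetric, $\langle V\phi,\phi\rangle=b(\int\phi)^2\ge0$. So,
for $t\ge0$, both $I+tV$ and its adjoint are bounded below by $1$. Hence $I+tV$
has an inverse of norm at most $1$. The functions $t\mapsto e^{-tD}Ve^{tD}$ and
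$t\mapsto V(I+tV)^{-1}$ both solve $X'=-X^2$ with $X(0)=V$. They coincide, by
uniqueness for locally Lipschitz differential equations. Consequently,
\[
\bigl\|e^{-tD}Ve^{tD}\bigr\|=t^{-1}\bigl\|I-(I+tV)^{-1}\bigr\|\le 2/t
\qquad(t>0).
\]
Fix $s\in\R$ and measurable sets $A\subseteq\{d\le s\}$ and
$B\subseteq\{d\ge s\}$. Then
\[
\Bigl|\int_{A\times B}V\Bigr|
=\Bigl|\bigl\langle e^{t(d-s)}\mathbf 1_A,\;
\bigl(e^{-tD}Ve^{tD}\bigr)e^{-t(d-s)}\mathbf 1_B\bigr\rangle\Bigr|\le\frac2t .
\]
Letting $t\to\infty$ shows that $V=0$ almost everywhere on
$\{d(x)\le s\le d(y)\}$. Let $s$ run through the rationals and the atoms of the
law of $d(\eta_1)$. The resulting countable family of sets covers
$\{d(x)\le d(y)\}$ up to a null set.
\end{proof}

By Lemma~\ref{lem:V} and antisymmetry, $J=-b$ on $\{d(x)\le d(y)\}$ and $J=b$
on $\{d(x)\ge d(y)\}$. If $b=0$, then $W=W_{1/2}$. If $b>0$, then
$\{d(x)=d(y)\}$ is null, so $d(\eta_1)$ has a continuous distribution function
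$F$. The map $\psi(x):=1-F(d(x))$ is then measure-preserving, and
$\psi(x)<\psi(y)$ implies $d(x)>d(y)$. Hence $W(x,y)=W_p(\psi(x),\psi(y))$
almost everywhere, with $p=\frac12+b$. Finally, $p\le1$ because $W\le1$. \qed

\end{document}
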